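\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\title{Exact Bounds on the AC-Conductivity of Fermions with Gauge Disorder.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact bounds are derived for the real-frequency conductivity of $N$ species
of (2 + 1)-dimensional Dirac fermions in a random non-Abelian gauge potential
of arbitrary strength. We show that at any temperature and doping the disorder
can only push the optical weight to higher frequencies. At the Dirac point and
zero temperature, if the density of states behaves as $|\epsilon|^{\nu}$, the
logarithmic average of the low-frequency conductivity lies between
$2(1+\nu)/5$ and $1$ in units of $Ne^2/16\hbar$.
\end{abstract}

\maketitle

In this letter we study how (2 + 1)-dimensional Dirac fermions in a static
random non-Abelian gauge potential absorb a field of finite frequency. The
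model goes back to Ref.~\cite{NTW}, where it describes impurities in a d-wave
superconductor; its Abelian counterpart is due to Ludwig et al.~\cite{LFSG}.
With $\hbar$ and the velocity set to one, the Hamiltonian is
\begin{equation}
H=\gamma_\mu(-i\partial_\mu-A_\mu)=
\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad
D=-2i\bar\partial-A .
\end{equation}
Here $\gamma_{1,2}$ are the Pauli matrices, $z=x_1+ix_2$,
$\bar\partial=\partial/\partial\bar z$, the $A_\mu(x)$ are Hermitian
$N\times N$ matrices and $A=A_1+iA_2$. We assume only that the distribution of
the potential is translation invariant and that
\begin{equation}
\big\langle\,\sup\nolimits_{|x|\le1}|A(x)|^4\,\big\rangle<\infty .
\label{eq:mom}
\end{equation}
This covers Gaussian disorder of any strength with a smooth correlator. No
cutoff is imposed on the fermions. For $SU(N)$ disorder the theory flows to
strong coupling, where conformal field theory gives the density of states (DOS)
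$\rho(\epsilon)\sim|\epsilon|^\nu$ with $\nu=1/(2N^2-1)$ \cite{NTW,CFT}.

One conductivity of this model is known exactly. Free Dirac fermions with a
finite damping have \cite{Fradkin,LFSG}
\begin{equation}
\sigma_{dc}=Ne^2/2\pi^2 . \label{eq:dc}
\end{equation}
Tsvelik \cite{Tsvelik} found from the Wess-Zumino action that non-Abelian
disorder leaves this value unchanged, and Ostrovsky, Gornyi and Mirlin
\cite{OGM} traced this to gauge invariance in all orders of perturbation
theory. These calculations involve Green's functions at opposite energies,
which are related by the chiral symmetry. The absorption at a frequency
$\omega$ much larger than the damping and the temperature is a different
quantity, since all transitions $-E_2\to E_1$ with $E_1+E_2=\omega$ contribute
to it. Without disorder it equals
\begin{equation}
\sigma_0=Ne^2/16 .
\end{equation}
With disorder, scaling suggests that it tends to a universal number of order
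$e^2/h$, which is not known analytically \cite{OGM}. The first correction has
been calculated for weak Abelian disorder \cite{HJV}. To our knowledge no bound
from either side is available at strong coupling. We shall prove both.

Let $\sigma(\omega)$ be the real part of $(\sigma_{xx}+\sigma_{yy})/2$,
understood as a measure on $\omega\ge0$ which includes one half of any Drude
peak. The first result holds at every temperature $T>0$ and chemical potential
$\epsilon_F$, and also at $T=\epsilon_F=0$. For any bounded, non-negative,
convex and integrable function $w$ on $[0,\infty)$,
\begin{equation}
\int_0^\infty w(\omega)\,\sigma(\omega)\,d\omega\le
\int_0^\infty w(\omega)\,\sigma_{\rm clean}(\omega)\,d\omega , \label{eq:convex}
\end{equation}
where $\sigma_{\rm clean}$ refers to $A=0$ and the same $T,\epsilon_F$.

The second result concerns $T=\epsilon_F=0$. Choose any unit of energy, and for
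$0<\eta<1$ put
\begin{equation}
I(\eta)=\int_\eta^1\frac{\sigma(\omega)}{\sigma_0}\frac{d\omega}{\omega},\qquad
n_\eta=\int\frac{\eta^4\rho(\epsilon)\,d\epsilon}{(\epsilon^2+\eta^2)^2},\qquad
L=\ln\frac{N}{2\pi n_\eta}.
\end{equation}
Thus $n_\eta$ counts the states per unit area with $|\epsilon|\lesssim\eta$.
Then
\begin{equation}
\tfrac25L-C\sqrt L\ \le\ I(\eta)\ \le\ \ln(1/\eta)+2 , \label{eq:main}
\end{equation}
the lower bound being valid whenever $L\ge4$. Here and below $C$ denotes
constants which may depend on the disorder but not on $\eta$. If
$\int_{-\epsilon}^{\epsilon}\rho\le C\epsilon^{1+\nu}$ at small $\epsilon$,
with $-1<\nu\le1$, then $n_\eta\le C\eta^{1+\nu}$ and
\begin{equation}
\frac25(1+\nu)\le\liminf_{\eta\to0}\frac{I(\eta)}{\ln(1/\eta)}\le
\limsup_{\eta\to0}\frac{I(\eta)}{\ln(1/\eta)}\le1 . \label{eq:log}
\end{equation}

Let us first express everything through one positive measure. For an operator
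$X$ which depends on the potential covariantly under translations, let
$\tau X=\langle\tr X(0,0)\rangle$ be its averaged trace per unit area. Bounded
operators of this kind form a von Neumann algebra on which $\tau$ is a normal
semifinite trace, and the same is true with magnetic translations
\cite{trace}. We write $\|X\|_p^p=\tau|X|^p$, where $|X|^2=X^\dagger X$. In
particular, $\|X\|_2^2=\int d^2x\,\langle\tr|X(x,0)|^2\rangle$. The measure $m$
on the quadrant $E_1,E_2\ge0$ is defined by
\begin{equation}
\int dm\,f_1(E_1)f_2(E_2)=\tau\big[f_1(|D|)\,f_2(|D^\dagger|)\big].
\end{equation}
It is positive, because so is the trace of a product of two projectors.

Denote by $J[k]$ the integral of a symmetric function $k(\epsilon,\epsilon')$
against the current correlator
$\frac12\tau[P(d\epsilon)\gamma_\mu P(d\epsilon')\gamma_\mu]$, where $P$ is the
spectral measure of $H$. The operation $X\to\frac12\gamma_\mu X\gamma_\mu$
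exchanges the diagonal blocks of $X$ and removes the other two. The diagonal
blocks of a function of $H$ are given by its even part, evaluated at $|D|$ and
$|D^\dagger|$. Hence
\begin{equation}
J[k]=\frac12\int dm\sum_{\pm,\pm}k(\pm E_1,\pm E_2). \label{eq:J}
\end{equation}
The Kubo formula states that $\int w\sigma\,d\omega=(\pi e^2/2)J[k]$ with
$k=w(|\epsilon-\epsilon'|)[f(\epsilon')-f(\epsilon)]/(\epsilon-\epsilon')$,
where $f$ is the Fermi function. Introduce $h(E)=f(-E)-f(E)$, which increases
from 0 to 1, and write $h_i=h(E_i)$, $\omega_\pm=E_1\pm E_2$. Then
\begin{equation}
\int w\sigma\,d\omega=\frac{\pi e^2}{4}\int dm\left[
\frac{h_1-h_2}{\omega_-}\,w(|\omega_-|)+\frac{h_1+h_2}{\omega_+}\,w(\omega_+)
\right]. \label{eq:kubo}
\end{equation}
At $T=\epsilon_F=0$ one may put $h_1=h_2=1$; this is also correct when one of
the two states is a half-filled zero mode. Therefore
\begin{equation}
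I(\eta)=\frac{8\pi}{N}\int_{\eta\le\omega_+\le1}\frac{dm}{\omega_+^2}.
\label{eq:Im}
\end{equation}

Now we derive a sum rule for $m$. For $t>0$ let $R_+=(D^\dagger D+t)^{-1}$ and
$R_-=(DD^\dagger+t)^{-1}$. If $\psi\in L^2$ and $u=R_+\psi$, then $u$, $Du$ and
$D^\dagger Du$ are square integrable. The elliptic estimates for $\bar\partial$
and $\partial$ put $u$ and $Du$ locally in $H^1\subset L^4$. Then
$\bar\partial u$ is locally in $L^4$, and so $u$ is H\"older continuous. Each
of the two steps costs a factor $1+\sup|A|$, taken over a unit disc. The same
applies to $R_-$. It follows that $R_\pm(x,\cdot)$ is square integrable and
continuous in $x$, so that $R_+R_-$ has a continuous kernel. Rescaling lengths
by $\sqrt t$ and using (\ref{eq:mom}), we also get
\begin{equation}
\tau R_\pm^2\le C/t\qquad(t\ge1). \label{eq:uv}
\end{equation}

Consider the off-diagonal Green's function $X=R_+D^\dagger=D^\dagger R_-$.
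Since $[z,D]=0$ and $[z,D^\dagger]=2i$,
\begin{equation}
[z,X]=2iR_+-2iR_+DR_+D^\dagger=2it\,R_+R_- .
\end{equation}
Thus $X(x,y)=2it(R_+R_-)(x,y)/(z_x-z_y)$. There is no contact term, because
$D^\dagger R_-(\cdot,y)$ is locally in $H^{-1}$. On the other hand
$DX=1-tR_-$, that is
\[
-2i\bar\partial_xX(x,y)=\delta(x-y)+A(x)X(x,y)-tR_-(x,y).
\]
The last two terms are locally in $L^p$ for all $p<2$. Hence $X$ differs from
$i/[2\pi(z_x-z_y)]$ by a function which is locally in every $L^q$,
$q<\infty$, and cannot contribute to the pole. Comparing the residues, we find
that $(R_+R_-)(x,x)$ is $1/4\pi t$ times the unit matrix, at every point of
every sample. In terms of $m$,
\begin{equation}
\int dm\,K_\eta=\frac{N}{4\pi},\qquad
K_\eta=\frac{\eta^2}{(E_1^2+\eta^2)(E_2^2+\eta^2)} \label{eq:anomaly}
\end{equation}
for all $\eta>0$. The conductivity with damping $\eta$ is
$(2e^2/\pi)\int dm\,K_\eta$, so this is the known value (\ref{eq:dc}) again.

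The point is that (\ref{eq:anomaly}) can be inverted. Put $t=\eta^2$ and
combine the denominators with a Feynman parameter $\xi$. We see that the image
of $dm\,d\xi$ under the map $r=\xi E_1^2+(1-\xi)E_2^2$ has the same transform
with the kernel $(r+t)^{-2}$ as $N\,dr/4\pi$. This transform determines a
positive measure, so the two measures coincide. Integrating
$d\Phi(\sqrt r)/dr$ against both, we obtain
\begin{equation}
\int dm\,\frac{\Phi(E_1)-\Phi(E_2)}{E_1^2-E_2^2}=
\frac{N}{4\pi}\,[\Phi(\infty)-\Phi(0)] \label{eq:sum}
\end{equation}
for every non-decreasing absolutely continuous $\Phi$. On the diagonal the
fraction means $\Phi'(E)/2E$. Eq.~(\ref{eq:sum}) is a trace formula of the type
studied by Helton and Howe \cite{HH}. It is closely related to the optical sum
rule \cite{GSC}, imposed at all dopings at once.

Let us prove (\ref{eq:convex}). The function $w$ is necessarily
non-increasing. We choose
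\[
\Phi(E)=\int_0^E\big[\,x\,h'(x)\,w(0)+h(x)\,w(2x)\,\big]\,dx
\]
and claim that for $E_1>E_2$
\begin{equation}
\omega_+(h_1-h_2)\,w(\omega_-)+\omega_-(h_1+h_2)\,w(\omega_+)\le
2\,[\Phi(E_1)-\Phi(E_2)]. \label{eq:pair}
\end{equation}
Both sides are linear in $h$, so it is enough to take a step
$h=\theta(E-\epsilon)$. For $\epsilon>E_1$ both sides vanish. For
$\epsilon<E_2$ the claim reads
\begin{equation}
\omega_-w(\omega_+)\le\int_{E_2}^{E_1}w(2x)\,dx , \label{eq:jensen}
\end{equation}
which is Jensen's inequality. For $E_2<\epsilon<E_1$ the right-hand side of
(\ref{eq:pair}) is $2\epsilon\,w(0)+2\int_\epsilon^{E_1}w(2x)dx$. This does not
decrease with $\epsilon$, and so by (\ref{eq:jensen}) it is at least
$2E_2w(0)+2\omega_-w(\omega_+)$. It remains to check that
\[
\omega_+w(\omega_-)\le(\omega_+-\omega_-)\,w(0)+\omega_-w(\omega_+),
\]
and this is the convexity of $w$ on $[0,\omega_+]$.

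Dividing (\ref{eq:pair}) by $\omega_+\omega_-$ and using (\ref{eq:kubo}) and
(\ref{eq:sum}), we get $\int w\sigma\,d\omega\le2\sigma_0\Phi(\infty)$. The two
integrands coincide on the diagonal $E_1=E_2$, which carries all of $m$ in the
clean system. Therefore $2\sigma_0\Phi(\infty)$ is the clean value, and
(\ref{eq:convex}) follows. At $T=\epsilon_F=0$ one takes $h=1$ and needs only
(\ref{eq:jensen}). In this case equality for a strictly convex $w$ confines $m$
to the diagonal. Then $\|R_+-R_-\|_2=0$, which means that the field strength
vanishes.

The upper bound in (\ref{eq:main}) is a special case. Take $w=1/\omega$ on
$[\eta,1]$ and continue it by its tangents, on the right until it reaches zero.
The two tangent pieces add $3/2$ and $1/2$ to $\int w\,d\omega$.

Now let us turn to the lower bound. It cannot follow from the sum rule alone: a
uniform magnetic field $B$ also obeys (\ref{eq:sum}), but gives no absorption
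below $\sqrt{2B}$. We have to use the scarcity of low-lying states. In a clean
system $D/|D|$ is a vortex in momentum space, and $I$ is proportional to its
gradient energy, whose logarithmic growth is topologically protected
\cite{vortex}. With disorder there is no momentum space. Borrowing an idea of
Vafa and Witten \cite{VW}, we detect the vortex by the zero modes which it
produces in an auxiliary magnetic field $b$. One such index gives a bound of
order one, as it does for Chern insulators \cite{trace,OF}. The logarithm will
appear because different $b$ probe different distances.

We regularize $D/|D|$ as $V=V_\eta=D(D^\dagger D+\eta^2)^{-1/2}$. This is the
lower left block of
\begin{equation}
\varphi_\eta(H)=\frac{H}{\sqrt{H^2+\eta^2}}=\frac1\pi\int_0^\infty ds\,
[G(\lambda)+G(-\lambda)],\qquad\lambda=\sqrt{\eta^2+s^2}, \label{eq:rep}
\end{equation}
where $G(\lambda)=(H-i\lambda)^{-1}$. Note that $\|V\|\le1$ and
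$\|1-V^\dagger V\|_2^2\le n_\eta$. Introduce an auxiliary oscillator
$c,c^\dagger$ with levels $|k\rangle$ and the unitary operator
$W(\alpha)=\exp(\alpha c^\dagger-\bar\alpha c)$. Let
$\alpha_x=\sqrt{b/2}\,\bar z$, and for any $X$ define
$X_{kl}=\langle k|W^\dagger(\alpha_x)\,X\,W(\alpha_x)|l\rangle$. Its kernel is
\begin{equation}
X_{kl}(x,y)=X(x,y)\,e^{-ib(x_1y_2-x_2y_1)/2}\,
\langle k|W(\alpha_y-\alpha_x)|l\rangle . \label{eq:twist}
\end{equation}
The operators $X_{kl}$ are covariant under magnetic translations in the field
$b$. Being blocks of a unitary transform of $X\otimes1$, they satisfy
$\|X_{kl}\|\le\|X\|$.

Let us show that $V_{00}$ has many zero modes. Direct differentiation gives
\[
W^\dagger DW=D_b-A-i\sqrt{2b}\,c^\dagger,\qquad D_b=-2i(\bar\partial+bz/4),
\]
where $D_b$ is the clean Landau operator. Let $G_b$ and $V_b$ be built from
$D_b$ as $G$ and $V$ are from $D$. The resolvent identity yields
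\[
G_{00}-G_b=G_{00}\,\gamma_\mu A_\mu G_b+
i\sqrt{b/2}\;G_{01}(\gamma_1-i\gamma_2)\,G_b .
\]
Here $\|G_{0l}\|\le1/|\lambda|$ and
$\|G_b\|_4^4=\|G_bG_b^\dagger\|_2^2=O(\lambda^{-2})$. The Cauchy-Schwarz
inequality applied to the kernel gives
$\|\gamma_\mu A_\mu G_b\|_4^4\le C\langle|A|^4\rangle\|G_bG_b^\dagger\|_2^2$.
Thus $\|G_{00}-G_b\|_4=O(|\lambda|^{-3/2})$, and by (\ref{eq:rep})
$\|V_{00}-V_b\|_4$ is finite.

We now use Breuer's index theorem \cite{Breuer}. It states that if
$1-S^\dagger S$ and $1-SS^\dagger$ are $\tau$-compact, then the kernels of $S$
and $S^\dagger$ have finite traces, and the difference of these traces is
unchanged when a $\tau$-compact operator is added to $S$. Every bounded
operator with a finite norm $\|\cdot\|_p$, $p<\infty$, is $\tau$-compact. The
theorem applies to $S=V_b$. This operator annihilates the lowest Landau level,
while its adjoint has no kernel. Hence the projector $\Pi$ onto the kernel of
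$V_{00}$ satisfies
\begin{equation}
Nb/2\pi\le p\equiv\tau\Pi<\infty . \label{eq:index}
\end{equation}

Since $V$ is almost unitary, it must take these zero modes to excited levels of
the oscillator. Indeed,
$\sum_kV_{k0}^\dagger V_{k0}=1-(1-V^\dagger V)_{00}$. Multiply this by $\Pi$
and take the trace. By (\ref{eq:twist}),
$\|(1-V^\dagger V)_{00}\|_2\le\sqrt{n_\eta}$, so
\begin{equation}
p\le\|V_{10}\Pi\|_2^2+S_1+\sqrt{p\,n_\eta},\qquad
S_1=\sum_{k\ge2}\|V_{k0}\|_2^2 . \label{eq:unit}
\end{equation}
The term with $V_{10}$ needs care, because its matrix element in
(\ref{eq:twist}) is linear in $x-y$ and receives contributions from all short
distances. However, the linear part of $V_{32}$ is $\sqrt3$ times larger, and
yet $\|V_{32}\|\le1$. Putting $S_2=\|V_{10}-V_{32}/\sqrt3\|_2^2$, we have
\[
\|V_{10}\Pi\|_2^2\le\big(\sqrt{p/3}+\sqrt{S_2}\big)^2\le p/2+3S_2 .
\]
Substitution into (\ref{eq:unit}) gives
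\begin{equation}
S_1+3S_2\ge p/2-\sqrt{p\,n_\eta}. \label{eq:key}
\end{equation}

The left-hand side can be written out. With $a=|\alpha|^2$,
\[
\langle k|W(\alpha)|0\rangle=\frac{\alpha^ke^{-a/2}}{\sqrt{k!}},\qquad
\langle3|W(\alpha)|2\rangle=\sqrt3\,\alpha\,e^{-a/2}\Big(1-a+\frac{a^2}6\Big).
\]
Hence (\ref{eq:twist}) leads to
\begin{gather}
S_1+3S_2=\int d^2x\,\langle\tr|V(x,0)|^2\rangle\;U(b|x|^2/2),
\label{eq:kernel}\\
U(a)=1-(1+a)e^{-a}+3a^3(1-a/6)^2e^{-a}.\nonumber
\end{gather}
This function obeys
\begin{equation}
0\le U(a)\le Ca^2,\qquad
\int_0^\infty U(a)\,\frac{da}{a^2}=1+\frac32=\frac52 . \label{eq:U}
\end{equation}
The singularity of $V$ at $x=0$ is harmless. Formula (\ref{eq:kernel}) holds
when the integral (\ref{eq:rep}) is truncated, and the estimate
(\ref{eq:double}) below allows us to remove the truncation.

Let $b_0=2\pi n_\eta/N=e^{-L}$. The right-hand side of (\ref{eq:key})
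increases with $p$ for $p\ge n_\eta$. So for $b\ge b_0$ we may replace $p$ by
its lower bound (\ref{eq:index}), and obtain
$S_1+3S_2\ge(N/4\pi)(b-2\sqrt{bb_0})$. Integrating with the weight $db/b^2$
from $b_0$ to 1, we find
\begin{equation}
\|V_\eta\|_*^2\ge\frac N{4\pi}(L-4), \label{eq:star}
\end{equation}
where the seminorm is defined by
\[
\|X\|_*^2=\int d^2x\,\langle\tr|X(x,0)|^2\rangle\,Q(x),\qquad
Q(x)=\int_0^1U(b|x|^2/2)\,\frac{db}{b^2}.
\]
According to (\ref{eq:U}), $Q(x)\le\frac54|x|^2$ and $Q(x)\le C|x|^4$.

It remains to relate this seminorm to the conductivity. We split
$V_\eta=(V_\eta-V_1)+V_1$. The double commutator $[x_\mu,[x_\nu,G]]$ is a sum
of two terms of the form $G\gamma G\gamma G$, and by (\ref{eq:uv})
\begin{equation}
\|G\gamma G\gamma G\|_2\le\|G\|\,\|G\|_4^2\le C/\lambda^2
\qquad(|\lambda|\ge1). \label{eq:double}
\end{equation}
Together with (\ref{eq:rep}) and $Q\le C|x|^4$, this shows that $\|V_1\|_*$ is
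a finite constant.

The remainder is a block of $\chi(H)$, where $\chi=\varphi_\eta-\varphi_1$ is
an odd function. Since $[H,x_\mu]=-i\gamma_\mu$, the matrix elements of
$[x_\mu,\chi(H)]$ are those of $i\gamma_\mu$ multiplied by the divided
difference of $\chi$. Using $Q\le\frac54|x|^2$ and (\ref{eq:J}), we get
\begin{equation}
\|V_\eta-V_1\|_*^2\le\frac54\int dm\left[
\Big(\frac{\chi(E_1)-\chi(E_2)}{\omega_-}\Big)^2+
\Big(\frac{\chi(E_1)+\chi(E_2)}{\omega_+}\Big)^2\right]. \label{eq:chi}
\end{equation}
To estimate the first term, put $E_i=\eta\tan\theta_i$. Then
\[
0\le\frac{\varphi_\eta(E_1)-\varphi_\eta(E_2)}{E_1-E_2}=
\sqrt{K_\eta}\;\frac{\cos\frac12(\theta_1+\theta_2)}
{\cos\frac12(\theta_1-\theta_2)}\le\sqrt{K_\eta},
\]
so this term is at most $K_\eta+K_1$. For the second term we use
$0\le\chi(E)\le\min[E/\eta,\,1/(1+E^2)]$ for $E\ge0$ and distinguish three
regions. For $\omega_+<\eta$ it is at most $1/\eta^2\le4K_\eta$. For
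$\eta\le\omega_+\le1$ it is at most $4/\omega_+^2$. For $\omega_+>1$ we may
assume $E_1\ge E_2$; then $E_1>1/2$, and the term is at most
$4/[E_1^2(1+E_2^2)]\le20K_1$.

By (\ref{eq:anomaly}) the contributions of $5K_\eta+21K_1$ do not depend on
$\eta$, and by (\ref{eq:Im}) the middle region gives $I(\eta)$. Altogether
\[
\|V_\eta-V_1\|_*^2\le\frac{5N}{8\pi}\,[I(\eta)+13].
\]
Combining this with (\ref{eq:star}) and the triangle inequality, we arrive at
\[
\sqrt{I(\eta)+13}\ \ge\ \sqrt{\tfrac25(L-4)}-C ,
\]
which completes the proof of (\ref{eq:main}).

As a check, let us compare the sum rule with perturbation theory; this is not
part of the proof. In a scale-invariant theory $dm=g(s)\,dE_1dE_2$ with
$s=\ln(E_1/E_2)$. Eqs.~(\ref{eq:anomaly}) and (\ref{eq:kubo}) then become
\[
\frac{2\pi}N\int\frac{s\,g(s)}{\sinh s}\,ds=1,\qquad
\frac{\sigma}{\sigma_0}=\frac{2\pi}N\int\frac{g(s)\,ds}{\cosh^2(s/2)} .
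\]
A constant $g$ gives $\sigma/\sigma_0=8/\pi^2$, which is the value
(\ref{eq:dc}), but the sum rule does not force $g$ to be constant. For $N=1$
and a weak white-noise potential of variance $\Delta$, the golden rule gives
$g=\Delta\cosh s/(2\pi^2\sinh^2s)$ at $s\ne0$. Subtracting the two relations,
we find
\[
1-\frac\sigma{\sigma_0}=\frac{2\Delta}\pi\int_0^\infty
\frac{\cosh s}{\sinh^2s}\left[\frac s{\sinh s}-\frac1{\cosh^2(s/2)}\right]ds
=\frac\Delta{3\pi},
\]
in agreement with the diagrammatic result of Ref.~\cite{HJV}.

Finally, we return to the $SU(N)$ model. Suppose that $\sigma(\omega)$ has a
limit at $\omega\to0$, as scaling predicts, and take the exponent $\nu$ from
Ref.~\cite{NTW}. Restoring $\hbar$, we obtain from (\ref{eq:log})
\begin{equation}
\frac{4N^2}{5(2N^2-1)}\,\frac{Ne^2}{16\hbar}\ \le\ \sigma(\omega\to0)\ \le\
\frac{Ne^2}{16\hbar}. \label{eq:final}
\end{equation}
The universal number of Ref.~\cite{OGM} is thus fixed to within a factor
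smaller than $5/2$ for all $N$.

The existence of the limit and the value of $\nu$ are not proved here. The
former is avoided in (\ref{eq:log}). The latter enters only the lower bound,
for which a bounded DOS already gives $2\sigma_0/5$. The inequalities
(\ref{eq:convex}) and (\ref{eq:main}) require neither. In particular, unless
the DOS contains a delta function at zero energy, the integral
$\int_0^1\sigma\,d\omega/\omega$ diverges, and with it the localization length
of Souza, Wilkens and Martin \cite{SWM}. The upper bound in (\ref{eq:log}) is
attained by the clean system. The same example shows that the coefficient $2/5$
cannot be raised above $1/2$. Whether $1/2$ is the best constant, and what the
exact value in (\ref{eq:final}) is, remain open.

\end{document}
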